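\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The Mabuchi Completion of Spaces of Potentials\\ with Prescribed Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ represent a big class on a compact K\"ahler manifold $X$, and let $\phi$ be any model potential of positive mass. We prove that the Mabuchi completion of the space of potentials with the singularity type of $\phi$ is $\E^2(X,\theta,\phi)$, and that this is a CAT(0) space. We also identify the completion when $L^2$ is replaced by an arbitrary rearrangement invariant norm, and show that the associated finite energy space has exactly the modulus of convexity of that norm. The estimates behind these results are sharp enough to give the conjectured optimal lower bound for $d_1$ in terms of the $J$ functional on every compact K\"ahler manifold.
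\end{abstract}

\section{Introduction}

On a compact connected K\"ahler manifold $(X^n,\omega)$, the set
$$\mathcal H=\{u\in C^\infty(X)\mid \omega+dd^cu>0\}$$
carries the $L^2$ metric of Mabuchi. Darvas \cite{d1} proved that its completion is the finite energy class $\E^2(X,\omega)$, and that this space is non-positively curved. His proof rests on the estimates of Chen and Calabi--Chen \cite{c,cc}, and the known curvature results for degenerate classes are obtained from the K\"ahler case by approximation. We give a direct argument. It works for every big class, every model singularity of positive mass and every rearrangement invariant norm, and it gives the optimal convexity estimate in each case.

\subsection{Background}

Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. For $u\in\PSH(X,\theta)$ we write $\theta_u^n$ for the non-pluripolar Monge--Amp\`ere measure \cite{begz}. Throughout, $\phi\in\PSH(X,\theta)$ is a \emph{model potential of positive mass} \cite{ddl1}:
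$$\phi=\sup\{u\in\PSH(X,\theta)\mid u\le0,\ u\le\phi+C\text{ for some }C\},\qquad V:=\int_X\theta_\phi^n>0 .$$
Put $\MA(u)=\theta_u^n/V$ and
\begin{align*}
\E&=\{u\in\PSH(X,\theta)\mid u\le\phi+C\text{ for some }C,\ \MA(u)(X)=1\},\\
\E^p=\E^p(X,\theta,\phi)&=\{u\in\E\mid u-\phi\in L^p(\MA(u))\},\qquad 1\le p<\infty .
\end{align*}
The potentials $u$ with $u-\phi$ bounded form the subset $\E^\infty$. It contains the following substitute for $\mathcal H$, where $P(f)$ denotes the $\theta$-psh envelope of $f$ and $P(f,g)=P(\min(f,g))$:
$$\mathcal H_\phi=\{P(f,\phi+\sup\nolimits_Xf)\mid f\in C^\infty(X)\}.$$
The setting of \cite{d1} is $\theta=\omega$, $\phi=0$.

In that setting, the description of the completion was extended in \cite{d2} to $L^p$ norms and to Orlicz norms of polynomial growth, and uniform convexity of $\E^p$, $p>1$, was proved in \cite{dl}. Lempert \cite{le} treated rearrangement invariant Lagrangians on bounded potentials, proving a principle of least action and a convexity theorem. Degenerate classes were studied in \cite{dg,ddl2,dnl1}. The most general curvature result is due to Gupta \cite{g1,g2}: if $\theta$ is big and $\phi$ has minimal or analytic singularities, then $\E^p$ is a complete geodesic space, uniformly convex for $p>1$ and CAT(0) for $p=2$.

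Much less is known for general $\phi$. The $L^1$ theory was developed by Trusiani and Xia \cite{t,x1,x2}. For $p>1$, Xia \cite{x1} constructed a metric on $\E^p$ that is complete on subsets bounded below by a fixed potential, and asked whether $\E^p$ is a geodesic space (see \cite[Section 1]{g1}). Approximation by analytic singularities is not available here, since a model potential can have zero Lelong numbers without having full mass.

\subsection{The Main Result}

Let $L$ be a rearrangement invariant Banach function space on $(0,1)$ with $\|1\|_L=1$ (Section 2.3). Examples are $L^p$ for $1\le p\le\infty$, Lorentz spaces, and Orlicz spaces with no growth condition. The norm $\|f\|_L$ depends only on the law of $f$, so it makes sense for random variables and for probability measures on $\R$. We write $\|f\|_{L,u}$ for the norm of $f$ on $(X,\MA(u))$ and put
$$\E^L=\{u\in\E\mid \|u-\phi\|_{L,u}<\infty\}\subset\E^1 .$$
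A curve $t\mapsto w_t\in\E^\infty$ is called $C^1$ if $t\mapsto w_t-\phi$ is $C^1$ as a map into the Banach space of bounded Borel functions on $\{\phi>-\infty\}$. The Mabuchi distance associated with $L$ is
\begin{equation}\label{path}
d_L^{\rm path}(u,v)=\inf\int_0^1\|\dot w_t\|_{L,w_t}\,dt,\qquad u,v\in\E^\infty,
\end{equation}
where the infimum runs over piecewise $C^1$ curves from $u$ to $v$.

Let $E$ be the Monge--Amp\`ere energy on $\E^1$. We will see that for $u,v\in\E^1$ there is a unique probability measure $\mu_{u,v}$ on $\R$, the \emph{spectral measure}, such that
\begin{equation}\label{spec}
E(u)-E(P(u,v-a))=\int_\R(a-\lambda)_+\,d\mu_{u,v}(\lambda),\qquad a\in\R .
\end{equation}
We define $d_L(u,v)=\|\mu_{u,v}\|_L$ and write $d_p$ when $L=L^p$. For $\theta=\omega$ and $\phi=0$, the metric $d_2$ is that of \cite{d1}, up to the normalization of the volume (Remark \ref{agree}).

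\begin{main}[Theorem \ref{complete}, Corollary \ref{cat}]\label{A}
For every big class and every model potential $\phi$ of positive mass, $(\E^2(X,\theta,\phi),d_2)$ is a complete CAT(0) space whose geodesics are the weak geodesic segments. It is the metric completion of $(\E^\infty,d_2^{\rm path})$, and $\mathcal H_\phi$ is dense in it.
\end{main}

The same holds in the following form for all norms. For $0\le\varepsilon<2$, let
$$\delta_L(\varepsilon)=\inf\big\{1-\tfrac12\|f+g\|_L\ \big|\ \|f\|_L,\|g\|_L\le1,\ \|f-g\|_L\ge\varepsilon\big\}$$
be the modulus of convexity of $L$. Similarly, let $\delta_{\E^L}(\varepsilon)$ be the infimum of $1-d_L(v,u_{1/2})/r$ over all $r>0$ and $v,u_0,u_1\in\E^L$ with $d_L(v,u_i)\le r$ and $d_L(u_0,u_1)\ge\varepsilon r$. Here $u_t$ is the weak geodesic from $u_0$ to $u_1$.

\begin{main}[Theorem \ref{complete}, Theorem \ref{modulus}]\label{B}
Let $\theta$, $\phi$ and $L$ be arbitrary as above.
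\begin{itemize}
\item[(i)] $(\E^L,d_L)$ is a complete metric space. Weak geodesics are $d_L$-geodesics, and $t\mapsto d_L(u_t,v_t)$ is convex for any two of them.
\item[(ii)] On $\E^\infty$ we have $d_L=d_L^{\rm path}$, and the completion of $(\E^\infty,d_L^{\rm path})$ is
$$\E^L_0=\big\{u\in\E^L\ \big|\ \|(\phi-u-k)_+\|_{L,u}\to0\text{ as }k\to\infty\big\}.$$
This is all of $\E^L$ if bounded functions are dense in $L$. If $L\not\subset L^\infty$, then $\mathcal H_\phi$ is dense in $\E^L_0$.
\item[(iii)] $\delta_{\E^L}(\varepsilon)=\delta_L(\varepsilon)$ for $0\le\varepsilon<2$.
\end{itemize}
\end{main}

In particular $\E^p(X,\theta,\phi)$ is a complete geodesic space for all $\phi$ and $p$. For $1<p<2$, part (iii) gives Hanner's modulus \cite{h}, that is, the solution $\delta$ of
$$(1-\delta+\varepsilon/2)^p+|1-\delta-\varepsilon/2|^p=2.$$
This improves the bound of \cite{dl,g1} even in a K\"ahler class.

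\subsection{Further Results}

The curvature statements follow from a comparison theorem that involves no norm. It says that a point and a geodesic can be modeled on a point and a line in a space of functions.

\begin{main}[Section \ref{sec:curv}]\label{C}
Let $v,u_0,u_1\in\E^1$, let $u_t$ be the weak geodesic from $u_0$ to $u_1$, and fix $s\in[0,1]$. There are $\xi,\eta\in L^1(0,1)$, with laws $\mu_{u_s,v}$ and $\mu_{u_0,u_1}$, such that
$$\int_0^1\chi\big(\xi-(t-s)\eta\big)\le\int_\R\chi\,d\mu_{u_t,v}$$
for all $t\in[0,1]$ and all convex $\chi:\R\to\R$.
\end{main}

To identify the completion we must compare $d_L$ with integrals of $u-v$. In the K\"ahler case such a comparison, with a dimensional constant, is due to Darvas \cite{d2}. We obtain the optimal order of growth in $n$ for all norms at once, and the optimal constants for $d_1$.

\begin{main}[Section \ref{sec:est}]\label{D}
For $u,v\in\E^1$ and every $L$,
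\begin{equation}\label{D1}
\frac{\|v-u\|_{L,u}}{4(n+1)}\le d_L(u,v)\le\|(v-u)_+\|_{L,u}+\|(u-v)_+\|_{L,v}.
\end{equation}
Moreover
\begin{equation}\label{D2}
\big(2^{\frac1{n+1}}-1\big)\int_X|v-u|\,\MA(u)\le d_1(u,v),
\end{equation}
and if $E(u)=E(v)$, then
\begin{equation}\label{D3}
\frac2{n+1}\Big(\frac n{n+1}\Big)^n\int_X(v-u)\,\MA(u)\le d_1(u,v).
\end{equation}
Suppose $\theta=\omega$, $\phi=0$, $u=0$, and the class of $\omega$ contains an effective $\R$-divisor. Then the constants in \eqref{D2} and \eqref{D3} cannot be increased, even at the cost of an additive constant.
\end{main}

For $\theta=\omega$ and $u=\phi=0$, the integral in \eqref{D3} is $J(v)$. Inequality \eqref{D3} is then the lower bound conjectured in \cite[Section 3]{d4}, and it holds with no additive constant. It was known in the toric setting up to an additive constant \cite{dgs}; see \cite{bhj} for the analogue for test configurations.

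\paragraph{Sources of the method.} For smooth endpoints, $\mu_{u,v}$ is Berndtsson's measure \cite{be}. Its relation to contact sets of rooftop envelopes appears in \cite[Sections 6--8]{d1} and was developed in \cite{dnl2}. We use the Legendre duality of \cite{rwn,dr}, the convexity argument for $d_1$ from \cite{bdl}, and the completeness argument of \cite{d1}. The facts about $d_1$ in Corollary \ref{triangle} and Lemma \ref{d1complete} are known \cite{t}, and are proved for the reader's convenience. The main new tools are Lemma \ref{key}, which is a form of the metric increasing property of the exponential map at singular potentials, and a regularization of geodesics in time (Lemma \ref{reg}).

\paragraph{Questions not settled here.} Inequalities \eqref{D2} and \eqref{D3} hold on every $X$, but we do not know if they are sharp in each individual K\"ahler class that contains no divisor. Concave weights \cite{d3} do not define norms and are not treated. Our $d_p$ is the path length metric \eqref{path}; we do not use the construction of \cite{x1}, nor compare the two for general $\phi$.

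\paragraph{Organization.} Section 2 collects known facts. Section 3 introduces the spectral measure, and Section 4 studies it along geodesics. Theorem \ref{C} is proved in Section 5 and Theorem \ref{D} in Section 6. Theorems \ref{A} and \ref{B} are proved in Sections 7 and 8.

\section{Preliminaries}

\subsection{Relative Finite Energy Classes}

Differences of potentials are considered outside the pluripolar set where one of them is $-\infty$. The following facts are in \cite[Chapters 2--5]{ddl3}; see also \cite{begz,ddl1} and \cite[Section 2]{t}.

\begin{itemize}
\item[(P1)] The measure $\theta_u^n$ does not charge pluripolar sets. If $u=v$ on a plurifine open set $O$, then $\one_O\theta_u^n=\one_O\theta_v^n$. For $r\in[0,1]$ we have $\theta^n_{ru+(1-r)v}\ge r^n\theta_u^n$. If $u\le v$, then $\one_{\{u=v\}}\theta_u^n\le\one_{\{u=v\}}\theta_v^n$.
\item[(P2)] If $f$ is quasi-continuous and $P(f)\not\equiv-\infty$, then $\theta^n_{P(f)}$ is carried by $\{P(f)=f\}$.
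\item[(P3)] If $u_j,u\in\E^\infty$, $\sup|u_j-u|\to0$, and $f$ is bounded and quasi-continuous, then $\int f\,\MA(u_j)\to\int f\,\MA(u)$.
\item[(P4)] The class $\E^1$ is convex and closed under $(u,v)\mapsto P(u,v)$. It contains every $\theta$-psh $v$ such that $u\le v\le\phi+C$ for some $u\in\E^1$. The energy $E:\E^1\to\R$ is increasing and concave, with $E(\phi)=0$ and $E(u+c)=E(u)+c$. It satisfies
\begin{gather}
E(v)-E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_X(v-u)\,\theta_u^j\wedge\theta_v^{n-j},\label{cocycle}\\
\int_X(v-u)\,\MA(v)\le E(v)-E(u)\le\int_X(v-u)\,\MA(u),\label{conc}
\end{gather}
and all these integrals converge absolutely. If $u\le v$ and $E(u)=E(v)$, then $u=v$.
\item[(P5)] If $u_j\in\E^1$ is decreasing and $E(u_j)$ is bounded, then $u=\lim u_j\in\E^1$ and $E(u_j)\to E(u)$.
\end{itemize}

\subsection{Weak Geodesics and Envelopes}

A curve $(0,1)\ni t\mapsto w_t$ is a subgeodesic if $(z,x)\mapsto w_{{\rm Re}\,z}(x)$ is $\theta$-psh on $\{0<{\rm Re}\,z<1\}\times X$. The weak geodesic $u_t$ joining $u_0,u_1\in\E^1$ is the supremum of all subgeodesics with $\limsup_{t\to0,1}w_t\le u_{0,1}$. It is a subgeodesic, hence convex in $t$, and
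$$P(u_0,u_1)\le u_t\le(1-t)u_0+tu_1 .$$
So $u_t\in\E^1$. By its definition, $u_t$ is monotone in the endpoints, and it commutes with decreasing limits and with the addition of affine functions of $t$. Kiselman's minimum principle gives
$$\inf_t\,(u_t-t\tau)=P(u_0,u_1-\tau);$$
see \cite{dr} and \cite[Section 2.5]{g1}. If $|u_0-u_1|\le R$, then $u_t$ is $R$-Lipschitz in $t$, and Legendre duality yields
\begin{equation}\label{legendre}
u_t=\max_{|\tau|\le R}\big(P(u_0,u_1-\tau)+t\tau\big),\qquad t\in[0,1].
\end{equation}

\subsection{Rearrangement Invariant Norms}

We use the definition of \cite[Chapter 2]{bs}, which includes the Fatou property: $0\le f_j\nearrow f$ implies $\|f_j\|_L\nearrow\|f\|_L$. We set $\|f\|_L=\infty$ for $f\notin L$. Let $f^*$ be the decreasing rearrangement of $|f|$, and put
\begin{equation}\label{K}
K_f(s)=\int_0^sf^*=\min_{a\ge0}\big(sa+\Ex(|f|-a)_+\big),\qquad0<s\le1 .
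\end{equation}
By \cite[Chapter 2, Section 4]{bs}, $\|f\|_L$ is the supremum of $\int_0^1f^*g^*$ over the unit ball of the associate space. Writing $g^*(s)=\sigma([s,1])$, we get a family $\Sigma$ of positive measures on $(0,1]$, with $\int s\,d\sigma\le1$, such that
\begin{equation}\label{lux}
\|f\|_L=\sup_{\sigma\in\Sigma}\int K_f\,d\sigma .
\end{equation}
We will use three consequences.
\begin{itemize}
\item[(N1)] If $K_f\le\sum c_iK_{f_i}$ with $c_i\ge0$, then $\|f\|_L\le\sum c_i\|f_i\|_L$. In particular $\|f\|_L\le\|g\|_L$ if $\Ex(|f|-a)_+\le\Ex(|g|-a)_+$ for all $a\ge0$. Also $\|f\|_{L^1}\le\|f\|_L\le\|f\|_{L^\infty}$.
\item[(N2)] If $f_j\to f$ in law, then $\|f\|_L\le\liminf\|f_j\|_L$.
\item[(N3)] If in addition $|f_j|\le\|f\|_{L^\infty}<\infty$, then $\|f_j\|_L\to\|f\|_L$.
\end{itemize}
For (N3), the decreasing functions $K_{f_j}(s)/s\le\|f\|_{L^\infty}$ converge pointwise to $K_f(s)/s$. The limit is continuous and tends to $\|f\|_{L^\infty}$ as $s\to0$, so the convergence is uniform.

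\section{The Spectral Measure of a Pair of Potentials}

For $u,v\in\E^1$ we introduce
$$\rho(u,v)=E(u)-E(P(u,v))\ge0,\qquad m(u,v)=\one_{\{P(u,v)=u\}}\MA(P(u,v)),$$
and write $|m(u,v)|$ for the total mass of this measure.

\begin{lemma}\label{basic}
If $v\le v'$, then $m(u,v)\le m(u,v')\le\MA(u)$. Moreover
\begin{equation}\label{rhoupper}
\rho(u,v)\le\int_X(u-v)_+\,\MA(v).
\end{equation}
\end{lemma}
\begin{proof}
We have $P(u,v)\le P(u,v')\le u$, with equalities on $\{P(u,v)=u\}$. So the first claim follows from (P1).

By \eqref{conc}, $\rho(u,v)\le\int(u-P(u,v))\,\MA(P(u,v))$. By (P2), only the set $\{P(u,v)=v\}$ contributes to this integral. On that set $\MA(P(u,v))\le\MA(v)$ by (P1).
\end{proof}

\begin{proposition}\label{specprop}
There is a unique probability measure $\mu=\mu_{u,v}$ satisfying \eqref{spec}. It has mean $E(v)-E(u)$, and for all $a\in\R$,
\begin{gather}
\rho(u,v-a)=\int(a-\lambda)_+\,d\mu,\qquad\rho(v,u+a)=\int(\lambda-a)_+\,d\mu,\label{putcall}\\
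\mu((a,\infty))\le|m(u,v-a)|\le\mu([a,\infty)).\label{mass}
\end{gather}
The measure $\mu_{v,u}$ is the image of $\mu_{u,v}$ under $\lambda\mapsto-\lambda$.
\end{proposition}
\begin{proof}
Put $\psi_a=P(u,v-a)$ and $G(a)=\rho(u,v-a)=E(u)-E(\psi_a)$. Since $\min(u,v-a)$ is concave in $a$ and $\PSH(X,\theta)$ is convex, $\psi_a$ is pointwise concave in $a$. Hence $G$ is convex. Also
$$G(a)-\big(a-E(v)+E(u)\big)=\rho(v,u+a).$$
By \eqref{rhoupper}, $G(a)\to0$ as $a\to-\infty$, and $\rho(v,u+a)\to0$ as $a\to+\infty$. So $\mu=G''$ is a probability measure with mean $E(v)-E(u)$, and \eqref{putcall} holds. The last assertion follows from \eqref{putcall}.

For \eqref{mass}, let $\delta>0$ and $M=|m(u,v-a)|$. The set $\{\psi_a=v-a\}$ has $\MA(\psi_a)$-measure at least $1-M$ by (P2), and on it $\psi_{a+\delta}\le\psi_a-\delta$. Since $\psi_{a+\delta}\le\psi_a$ everywhere, \eqref{conc} gives
$$G(a+\delta)-G(a)\ge\int(\psi_a-\psi_{a+\delta})\,\MA(\psi_a)\ge\delta(1-M).$$
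Next, $\psi_{a-\delta}\le\psi_a+\delta$ everywhere, and $\psi_{a-\delta}=\psi_a$ on $\{\psi_a=u\}$. Therefore
$$G(a)-G(a-\delta)\le\int(\psi_{a-\delta}-\psi_a)\,\MA(\psi_a)\le\delta(1-M).$$
Letting $\delta\to0$ we obtain $\mu((-\infty,a))\le1-M\le\mu((-\infty,a])$.
\end{proof}

\begin{corollary}\label{triangle}
The function $\rho(u,v)$ is increasing in $u$, and $\rho(u,w)\le\rho(u,v)+\rho(v,w)$. Consequently $d_1(u,v)=\rho(u,v)+\rho(v,u)$ is a metric on $\E^1$. If $u_j\to u$ and $v_j\to v$ for $d_1$, then $\mu_{u_j,v_j}\to\mu_{u,v}$ weakly.
\end{corollary}
\begin{proof}
By \eqref{putcall} and \eqref{mass}, $\rho(u,v)=\int_0^\infty|m(v,u-a)|\,da$. This increases with $u$ by Lemma \ref{basic}. Hence
$$\rho(u,w)\le E(u)-E\big(P(P(u,v),w)\big)=\rho(u,v)+\rho(P(u,v),w)\le\rho(u,v)+\rho(v,w).$$
If $d_1(u,v)=0$, then $u=P(u,v)=v$ by (P4). Finally, the triangle inequality shows that the convex functions $a\mapsto\rho(u_j,v_j-a)$ converge uniformly to $\rho(u,v-a)$. So their second derivatives converge weakly.
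\end{proof}

At a singular potential $u$, the law of the initial velocity of a geodesic need not be the spectral measure; see the example in \cite[Section 7]{d1}. We repair this by enlarging the probability space. Let $\Omega_u=X\times(0,1)$, with the measure $\Prob=\MA(u)\otimes dy$. Functions and subsets of $X$ are pulled back to $\Omega_u$.

\begin{lemma}\label{velocity}
There is a random variable $\xi=\xi_{u,v}$ on $\Omega_u$, with law $\mu_{u,v}$, such that $\xi\le v-u$ almost surely and, for all $a$ outside a countable set,
\begin{equation}\label{vel}
\Prob(A\cap\{\xi>a\})=m(u,v-a)(A)\qquad\text{for all Borel sets }A\subset X .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{basic}, for rational $b$ we can write $m(u,v-b)=f_b\,\MA(u)$, with Borel functions $0\le f_b\le1$ that decrease with $b$. Put
$$\xi(x,y)=\sup\{b\in\mathbb Q\mid f_b(x)>y\}.$$
Then
$$\Prob(A\cap\{\xi>a\})=\sup_{b>a}m(u,v-b)(A)\le m(u,v-a)(A).$$
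Taking $A=X$ and using \eqref{mass}, we see that $\xi$ has law $\mu_{u,v}$. If $a$ is not an atom of $\mu_{u,v}$, the two measures in \eqref{vel} have the same mass, so they are equal. Finally, $m(u,v-a)$ is carried by $\{v-u\ge a\}$, which gives $\xi\le v-u$.
\end{proof}

The next lemma is the source of both the curvature bound and the sharp estimates.

\begin{lemma}\label{key}
Let $u,v,w\in\E^1$ and $h\in L^1(\MA(w))$. Suppose that for every $c\in\R$ we have $h\ge c$ $\MA(w)$-a.e.\ on $\{P(w,u-c)=w\}$. Then
$$\Ex(\xi_{w,v}-h-a)_+\le\rho(v,u+a)=\int(\lambda-a)_+\,d\mu_{u,v},\qquad a\in\R .$$
The hypothesis holds, for instance, for $h=u-w$.
\end{lemma}
\begin{proof}
Put $\xi=\xi_{w,v}$ and $z=P(v,u+a)$. Since $z\le v$, we have $m(w,z-c)\le m(w,v-c)$. Since $z\le u+a$, the measure $m(w,z-c)$ is carried by $\{P(w,u+a-c)=w\}$, hence by $\{h+a\ge c\}$. By \eqref{mass} and \eqref{vel}, for all but countably many $c$,
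$$\mu_{w,z}((c,\infty))\le|m(w,z-c)|\le\Prob(\xi>c,\ h+a\ge c).$$
So $\mu_{w,z}$ is stochastically dominated by $\min(\xi,h+a)$. Comparing means,
$$E(z)-E(w)\le\Ex\min(\xi,h+a)=E(v)-E(w)-\Ex(\xi-h-a)_+ .$$
As $E(v)-E(z)=\rho(v,u+a)$, this is the claim.
\end{proof}

\section{Weak Geodesic Segments in $\E^1(X,\theta,\phi)$}

We first embed a geodesic with endpoints in $\E^\infty$ in an infinite dimensional flat. Fix $u_0,u_1\in\E^\infty$ and $R>0$ with $|u_0-u_1|\le R$. Put $\psi_\tau=P(u_0,u_1-\tau)$ and $\mu=\mu_{u_0,u_1}$. By \eqref{putcall}, $\mu$ is supported in $[-R,R]$.

Let $\mathcal G$ be the set of concave, increasing, $1$-Lipschitz functions on $[-R,R]$. For $g\in\mathcal G$ put
$$U_g=\max_{|\tau|\le R}\big(\psi_\tau+g(\tau)\big).$$
Since $\psi_\tau$ is $1$-Lipschitz in $\tau$, the function $U_g$ is a uniform limit of finite maxima. So $U_g\in\E^\infty$. By \eqref{legendre}, $u_t=U_g$ for $g(\tau)=t\tau$.

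\begin{proposition}\label{flat}
For $g,h\in\mathcal G$ the following hold.
\begin{itemize}
\item[(i)] $E(U_g)=E(u_0)+\int g\,d\mu$.
\item[(ii)] The weak geodesic from $U_g$ to $U_h$ is $t\mapsto U_{(1-t)g+th}$.
\item[(iii)] $P(U_g,U_h)=U_{\min(g,h)}$, and $\mu_{U_g,U_h}$ is the image of $\mu$ under $h-g$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $-R=\tau_0<\dots<\tau_N=R$ have equal steps $\delta$. Put
$$\varphi_i=\psi_{\tau_i}+g(\tau_i),\qquad A_i=\max_{k\le i}\varphi_k,\qquad\Delta_i=g(\tau_{i+1})-g(\tau_i)\in[0,\delta],$$
and $M(\tau)=|m(u_0,u_1-\tau)|$. We claim that
\begin{equation}\label{step}
\Delta_iM(\tau_{i+1})\le E(A_{i+1})-E(A_i)\le\Delta_iM(\tau_i).
\end{equation}
On $C=\{\psi_{\tau_{i+1}}=u_0\}$ we have $\psi_{\tau_k}=u_0$ for all $k\le i+1$. So $A_{i+1}=\varphi_{i+1}$ and $A_{i+1}-A_i=\Delta_i$ on $C$. By \eqref{conc} and (P1),
$$E(A_{i+1})-E(A_i)\ge\Delta_i\,\MA(A_{i+1})(C)\ge\Delta_i\,\MA(\varphi_{i+1})(C)=\Delta_iM(\tau_{i+1}).$$

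For the upper bound, note that $0\le A_{i+1}-A_i\le\Delta_i$, and that this difference vanishes outside the plurifine open set $O=\{\varphi_{i+1}>\varphi_i\}$. The sequence $\varphi_k$ is pointwise concave in $k$, so $A_i=\varphi_i$ on $O$. By \eqref{conc} and (P1),
$$E(A_{i+1})-E(A_i)\le\Delta_i\,\MA(\psi_{\tau_i})(O).$$
On $\{\psi_{\tau_i}=u_1-\tau_i\}$ we have $\varphi_{i+1}\le u_1-\tau_{i+1}+g(\tau_{i+1})\le\varphi_i$, so $O$ does not meet this set. By (P2), $\MA(\psi_{\tau_i})(O)\le M(\tau_i)$. This proves \eqref{step}.

As $M$ is decreasing, $\int_{\tau_i}^{\tau_{i+1}}g'M\,d\tau$ lies between the same two bounds, and the gaps between these bounds add up to at most $\delta$. Also $A_0=u_0+g(-R)$ and $A_N\le U_g\le A_N+\delta$. Letting $\delta\to0$ and using \eqref{mass},
$$E(U_g)=E(u_0)+g(-R)+\int_{-R}^Rg'(\tau)\,\mu((\tau,\infty))\,d\tau=E(u_0)+\int g\,d\mu .$$
Taking $g(\tau)=t\tau$, we see that $E$ is affine along every weak geodesic in $\E^\infty$.

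(ii) Let $v_t$ be the weak geodesic from $U_g$ to $U_h$. For each $\tau$, the curve $t\mapsto\psi_\tau+(1-t)g(\tau)+th(\tau)$ is a competitor in its definition. Hence $v_t\ge U_{(1-t)g+th}$. The two sides have the same energy by (i), so they are equal by (P4).

(iii) Clearly $U_{\min(g,h)}\le P(U_g,U_h)\le\inf_tv_t$. At a point of $\{\phi>-\infty\}$, the function $\psi_\tau+(1-t)g(\tau)+th(\tau)$ is continuous, concave in $\tau$ and affine in $t$. By the minimax theorem, $\inf_tv_t=U_{\min(g,h)}$. Applying this to $g$ and $h-a$, and using (i), we get
$$\rho(U_g,U_h-a)=\int\big(a-(h-g)\big)_+\,d\mu .$$
This identifies $\mu_{U_g,U_h}$.
\end{proof}

\begin{corollary}\label{geod}
Let $u_t$ and $v_t$ be weak geodesics with endpoints in $\E^1$. Then $E(u_t)$ is affine in $t$, subarcs of $u_t$ are weak geodesics, and $\mu_{u_s,u_t}$ is the image of $\mu_{u_0,u_1}$ under $\lambda\mapsto(t-s)\lambda$. Moreover
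\begin{equation}\label{buse}
\rho(u_t,v_t)\le(1-t)\rho(u_0,v_0)+t\rho(u_1,v_1).
\end{equation}
\end{corollary}
\begin{proof}
For endpoints in $\E^\infty$, the first three assertions are contained in Proposition \ref{flat}. In general, the geodesics joining the cutoffs $\max(u_i,\phi-k)$ decrease to $u_t$, and we pass to the limit using (P5) and Corollary \ref{triangle}.

The weak geodesic $w_t$ from $P(u_0,v_0)$ to $P(u_1,v_1)$ lies below $P(u_t,v_t)$. Hence $\rho(u_t,v_t)\le E(u_t)-E(w_t)$, which is the right side of \eqref{buse}.
\end{proof}

Weak geodesics need not be differentiable in $t$, but a small perturbation inside the flat makes them so. Return to $u_0,u_1\in\E^\infty$ and let $0<\delta<1/(4R)$. For $t\in I_\delta=[2\delta R,1-2\delta R]$, the function $g_t(\tau)=t\tau-\delta\tau^2$ belongs to $\mathcal G$. Put $w_t=U_{g_t}$, so that $u_t-\delta R^2\le w_t\le u_t$.

\begin{lemma}\label{reg}
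The curve $I_\delta\ni t\mapsto w_t$ is $C^1$. For $s$ in the interior of $I_\delta$, the law of $\dot w_s$ under $\MA(w_s)$ is $\mu$. For $s,t\in I_\delta$ and $c\in\R$,
\begin{equation}\label{contact}
(t-s)\dot w_s\ge c\quad\text{on}\quad\{P(w_s,w_t-c)=w_s\}\cap\{\phi>-\infty\}.
\end{equation}
\end{lemma}
\begin{proof}
At a point of $\{\phi>-\infty\}$, the function $\psi_\tau+t\tau-\delta\tau^2$ is strongly concave in $\tau$. It has a unique maximizer $\eta_t\in[-R,R]$, and $|\eta_t-\eta_s|\le|t-s|/(2\delta)$. Since
$$(t-s)\eta_s\le w_t-w_s\le(t-s)\eta_t,$$
the curve is $C^1$ and $\dot w_t=\eta_t$.

By Proposition \ref{flat}(iii), at a point of the set in \eqref{contact} we have
$$\max_\tau\big(\psi_\tau+\min(g_s(\tau),g_t(\tau)-c)\big)=\max_\tau\big(\psi_\tau+g_s(\tau)\big).$$
A maximizer on the left is then a maximizer on the right, so it equals $\eta_s$. It must also satisfy $g_t(\eta_s)-c\ge g_s(\eta_s)$. This is \eqref{contact}.

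Finally, Proposition \ref{flat}(iii), \eqref{mass}, Lemma \ref{basic} and \eqref{contact} give
$$\mu\big((t-s)\lambda>c\big)\le|m(w_s,w_t-c)|\le\MA(w_s)\big((t-s)\dot w_s\ge c\big).$$
For $t>s$ this says that the law of $\dot w_s$ stochastically dominates $\mu$. For $t<s$ it gives the opposite domination.
\end{proof}

\section{Comparison with Function Spaces}\label{sec:curv}

\begin{proof}[Proof of Theorem \ref{C}]
Any probability measure on $\R^2$ is the joint law of two functions on $(0,1)$. So it is enough to find, on some probability space, $\xi$ and $\eta$ with laws $\mu_{u_s,v}$ and $\mu_{u_0,u_1}$ such that
\begin{equation}\label{stoploss}
\Ex\big(\xi-(t-s)\eta-a\big)_+\le\rho(v,u_t+a),\qquad a\in\R,\ t\in[0,1].
\end{equation}
Indeed, the right side is $\int(\lambda-a)_+\,d\mu_{u_t,v}$, and both $\xi-(t-s)\eta$ and $\mu_{u_t,v}$ have mean $E(v)-E(u_t)$. So the asserted inequality holds for affine $\chi$ and for $\chi=(\,\cdot-a)_+$. Every convex $\chi$ is an increasing limit of sums of an affine function and positive multiples of such functions.

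Suppose first that $u_0,u_1\in\E^\infty$ and $0<s<1$. Take $\delta$ so small that $s$ is interior to $I_\delta$, and let $w_t$ be as in Lemma \ref{reg}. On $\Omega_{w_s}$ put $\xi_\delta=\xi_{w_s,v}$ and $\eta_\delta=\dot w_s$. Their laws are $\mu_{w_s,v}$ and $\mu_{u_0,u_1}$. By \eqref{contact}, Lemma \ref{key} applies with $w=w_s$, $u=w_t$ and $h=(t-s)\eta_\delta$. It gives
$$\Ex\big(\xi_\delta-(t-s)\eta_\delta-a\big)_+\le\rho(v,w_t+a),\qquad a\in\R,\ t\in I_\delta .$$
Let $\delta\to0$. The marginal laws converge by Corollary \ref{triangle}, so the joint laws are tight and converge along a subsequence. The left side is lower semicontinuous under weak convergence, and the right side converges. This gives \eqref{stoploss} for $0<t<1$, and for $t=0,1$ by continuity.

The same compactness argument covers $s\in\{0,1\}$. Applied to the geodesics joining the cutoffs $\max(u_i,\phi-k)$, it then covers all $u_0,u_1\in\E^1$.
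\end{proof}

By (N1), the functions in Theorem \ref{C} satisfy, for every $L$,
\begin{equation}\label{model}
\|\xi\|_L=d_L(u_s,v),\qquad\|\eta\|_L=d_L(u_0,u_1),\qquad\|\xi-(t-s)\eta\|_L\le d_L(u_t,v).
\end{equation}

\section{Sharp Estimates for the Distance}\label{sec:est}

The idea is to contract $u$ slightly towards $v$. This loses at most a factor $r^n$ of the Monge--Amp\`ere measure, as in Gr\"unbaum's inequality for convex bodies.

\begin{proposition}\label{homothety}
Let $u,v\in\E^1$ and $0<r<1$. On $\Omega_u$ put $\xi=\xi_{u,v}$ and $F=r\xi+(1-r)(v-u)$. Then
$$\Ex(F-b)_+\le r^{-n}\,\Ex(\xi-b)_+,\qquad b\in\R .$$
\end{proposition}
\begin{proof}
Put $w=ru+(1-r)v$ and $f=w-u=(1-r)(v-u)$. We claim that
\begin{equation}\label{mcomp}
r^n\,m(u,v-c/r)\le m(w,v-c),\qquad c\in\R .
\end{equation}
Let $\psi=P(u,v-c/r)$ and $\psi'=r\psi+(1-r)v$. Then $\psi'\le w$ and $\psi'\le v-c$, so
$$\psi'\le P(w,v-c)\le w.$$
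On $\{\psi=u\}$ these three functions coincide. By (P1), on this set we have $\MA(P(w,v-c))\ge\MA(\psi')\ge r^n\MA(\psi)$. This proves \eqref{mcomp}.

Now $(r\xi+f-b)_+$ is the length of the set of $c$ with $b-f<c<r\xi$. Using \eqref{vel} on $\Omega_u$, then \eqref{mcomp}, then \eqref{vel} on $\Omega_w$, we get
\begin{align*}
\Ex(F-b)_+&=\int_\R m(u,v-c/r)(\{f>b-c\})\,dc\\
&\le r^{-n}\int_\R m(w,v-c)(\{f>b-c\})\,dc=r^{-n}\,\Ex(\xi_{w,v}+f-b)_+ .
\end{align*}
By Lemma \ref{key} with $h=u-w=-f$, the last expectation is at most $\int(\lambda-b)_+\,d\mu_{u,v}=\Ex(\xi-b)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Write $\xi=\xi_{u,v}=\xi_+-\xi_-$. By Lemma \ref{velocity}, $\xi_+\le(v-u)_+$ on $\Omega_u$. The variable $\xi_-$ has the same law as $(\xi_{v,u})_+$, which is at most $(u-v)_+$ on $\Omega_v$. This gives the upper bound in \eqref{D1}.

For $1/2\le r<1$ we have, almost surely,
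\begin{equation}\label{pointwise}
(1-r)|v-u|\le F_+-r\xi_++r\xi_- .
\end{equation}
Indeed, where $v\ge u$ the left side equals $F-r\xi$. Where $v<u$ we have $\xi\le v-u<0$, so $\xi_+=0$ and the left side is at most $r\xi_-$.

For $b\ge0$, Proposition \ref{homothety} gives $\Ex(F_+-b)_+\le\Ex(r^{-n}\xi_+-b)_+$. By (N1), $\|F_+\|_L\le r^{-n}d_L(u,v)$. So \eqref{pointwise} yields
$$(1-r)\|v-u\|_{L,u}\le(r^{-n}+r)\,d_L(u,v).$$
For $r=n/(n+1)$ we have $r^{-n}+r<e+1<4$. This completes the proof of \eqref{D1}.

Next take $r=2^{-1/(n+1)}$, so that $r^{-n}=2r$. By \eqref{pointwise} and Proposition \ref{homothety} with $b=0$,
$$(1-r)\int_X|v-u|\,\MA(u)\le(r^{-n}-r)\,\Ex\xi_++r\,\Ex\xi_-=r\,d_1(u,v).$$
This is \eqref{D2}.

If $E(u)=E(v)$, then $\Ex\xi=0$ and $\Ex\xi_+=d_1(u,v)/2$. Hence
$$(1-r)\int_X(v-u)\,\MA(u)=\Ex F\le\Ex F_+\le\tfrac12r^{-n}d_1(u,v).$$
The choice $r=n/(n+1)$ gives \eqref{D3}. Sharpness is shown in the next example.
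\end{proof}

\begin{example}
Let $\theta=\omega$ and $\phi=0$. Suppose that $\omega+dd^c\psi$ is the current of integration on an effective $\R$-divisor, with $\sup_X\psi=0$. Put $v=\max(\psi,-T)$ and let $T\to\infty$.

Since $\omega+dd^cv=0$ on $\{\psi>-T\}$, the measure $\MA(tv)$ is the sum of $(1-t)^n\MA(0)$ and a measure of mass $1-(1-t)^n$ carried by $\{v=-T\}$. Also $\int v\,\MA(0)=O(1)$. Integrating $\frac d{dt}E(tv)=\int v\,\MA(tv)$, we find
$$E(tv)=-T\Big(t-\frac{1-(1-t)^{n+1}}{n+1}\Big)+O(1),\qquad0\le t\le1 .$$
For $0<r<1$ we have $(1-r)v\le P(0,v+rT)$. Therefore
$$d_1(0,v+rT)\le E(v)+rT-2E((1-r)v)=T\Big(\frac n{n+1}-r+\frac{2r^{n+1}}{n+1}\Big)+O(1).$$
On the other hand, the integrals of $v+rT$ and of $|v+rT|$ against $\MA(0)$ are both $rT+O(1)$. The choice $r=2^{-1/(n+1)}$ shows that \eqref{D2} is sharp. For $r=n/(n+1)$ we have $E(v+rT)=O(1)$, and after subtracting this constant we see that \eqref{D3} is sharp.

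Since $2^{1/(n+1)}-1<1/(n+1)$, the factor $4(n+1)$ in \eqref{D1} cannot be replaced by $n+1$.
\end{example}

\section{The Length of Curves and Completeness}

Write $K_{u,v}$ for the function \eqref{K} associated with $\mu_{u,v}$. By \eqref{putcall},
\begin{equation}\label{Kuv}
K_{u,v}(s)=\min_{a\ge0}\big(sa+\rho(u,v+a)+\rho(v,u+a)\big).
\end{equation}
Corollary \ref{triangle} gives $\rho(u,w+a+b)\le\rho(u,v+a)+\rho(v,w+b)$, and likewise with $u$ and $w$ interchanged. Hence
\begin{equation}\label{Ktri}
K_{u,w}\le K_{u,v}+K_{v,w}.
\end{equation}
In the same way, we apply \eqref{buse} after adding an affine function of $t$ to one of the two geodesics, and obtain
\begin{equation}\label{Kconv}
K_{u_t,v_t}\le(1-t)K_{u_0,v_0}+tK_{u_1,v_1}.
\end{equation}

\begin{proposition}\label{length}
For $u_0,u_1\in\E^\infty$ we have $d_L^{\rm path}(u_0,u_1)=d_L(u_0,u_1)$.
\end{proposition}
\begin{proof}
The curve $w_t$, $t\in I_\delta$, of Lemma \ref{reg} has length $(1-4\delta R)\,d_L(u_0,u_1)$. Its endpoints are uniformly within $3\delta R^2$ of $u_0$ and $u_1$. So they can be joined to $u_0$ and $u_1$ by affine segments of length at most $3\delta R^2$. Letting $\delta\to0$ gives $d_L^{\rm path}\le d_L$.

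Conversely, let $w_t$, $t\in[0,1]$, be any $C^1$ curve in $\E^\infty$. Each $\dot w_t$ is a uniform limit of difference quotients, so it is bounded and quasi-continuous. By (P3), its law under $\MA(w_t)$ is weakly continuous in $t$. In particular the integrand in \eqref{path} is lower semicontinuous.

Fix $t$ and $a\ge0$. By \eqref{rhoupper} and (P3), as $h\to0$,
\begin{align*}
&\rho(w_{t+h},w_t+|h|a)+\rho(w_t,w_{t+h}+|h|a)\\
&\qquad\le\int(w_{t+h}-w_t-|h|a)_+\,\MA(w_t)+\int(w_t-w_{t+h}-|h|a)_+\,\MA(w_{t+h})\\
&\qquad=|h|\int(|\dot w_t|-a)_+\,\MA(w_t)+o(h).
\end{align*}
By \eqref{Kuv}, $\limsup_{h\to0}K_{w_t,w_{t+h}}(s)/|h|\le K_{\dot w_t}(s)$. The function $t\mapsto K_{w_0,w_t}(s)$ is Lipschitz, by \eqref{Ktri} and the bound $K_{u,v}\le\sup|u-v|$. Hence
$$K_{w_0,w_1}(s)\le\int_0^1K_{\dot w_t}(s)\,dt .$$
By \eqref{lux}, $d_L(w_0,w_1)$ is at most the length of the curve. For piecewise $C^1$ curves we add these estimates using \eqref{Ktri}.
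\end{proof}

\begin{lemma}\label{d1complete}
The space $(\E^1,d_1)$ is complete.
\end{lemma}
\begin{proof}
Suppose $d_1(u_j,u_{j+1})\le2^{-j}$, and put $v_{j,k}=P(\min(u_j,\dots,u_k))$. By Corollary \ref{triangle},
$$E(v_{j,k})-E(v_{j,k+1})=\rho(v_{j,k},u_{k+1})\le\rho(u_k,u_{k+1})\le2^{-k}.$$
By (P5), $v_{j,k}$ decreases to some $v_j\in\E^1$ with $d_1(u_j,v_j)\le2^{1-j}$. The sequence $v_j$ is increasing and Cauchy, so $\varepsilon_j=\sup_k(E(v_k)-E(v_j))\to0$. By \eqref{cocycle},
$$\int(v_k-v_j)\,\MA(v_j)\le(n+1)\varepsilon_j,\qquad k\ge j .$$
Thus $\lim v_k$ is finite on a non-pluripolar set.

It follows that $c_k=\sup_Xv_k$ is bounded. Otherwise we could choose $c_{k_i}\ge2^i$, and the $\theta$-psh function $\sum_{i\ge1}2^{-i}(v_{k_i}-c_{k_i})$ would be $-\infty$ on that set. As $\phi$ is a model potential, $v_k\le\phi+c_k$. So the upper semicontinuous regularization $v$ of $\lim v_k$ lies in $\E^1$, and it equals $\lim v_k$ outside a pluripolar set. By \eqref{conc} and monotone convergence, $d_1(v_j,v)\le(n+1)\varepsilon_j\to0$.
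\end{proof}

\begin{theorem}\label{complete}
Parts (i) and (ii) of Theorem \ref{B} hold.
\end{theorem}
\begin{proof}
By \eqref{Ktri} and (N1), $d_L$ satisfies the triangle inequality on $\E^1$, with values in $[0,\infty]$, and $d_L\ge d_1$. For $u\in\E^1$ the function $(u-\phi)_+$ is bounded, so \eqref{D1} shows that
$$\E^L=\{u\in\E^1\mid d_L(u,\phi)<\infty\}.$$
Thus $d_L$ is a metric on $\E^L$. By Corollary \ref{geod}, $d_L(u_s,u_t)=|t-s|\,d_L(u_0,u_1)$, so weak geodesics stay in $\E^L$ and are geodesics. Convexity of $d_L(u_t,v_t)$ follows from \eqref{Kconv} applied to subarcs.

A $d_L$-Cauchy sequence $u_j$ has a $d_1$-limit $u\in\E^1$ by Lemma \ref{d1complete}. By Corollary \ref{triangle} and (N2),
$$d_L(u_j,u)\le\liminf_kd_L(u_j,u_k).$$
So $u\in\E^L$ and $d_L(u_j,u)\to0$. This proves (i).

By Proposition \ref{length}, the completion in (ii) is the closure of $\E^\infty$ in $\E^L$. If $u\in\E^L_0$, then \eqref{D1} gives
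$$d_L\big(u,\max(u,\phi-k)\big)\le\|(\phi-u-k)_+\|_{L,u}\to0 .$$
Conversely, if $v\in\E^\infty$ and $v\ge\phi-k$, then $(\phi-u-k)_+\le|v-u|$. Hence
$$\|(\phi-u-k)_+\|_{L,u}\le4(n+1)\,d_L(u,v).$$
So the closure of $\E^\infty$ is $\E^L_0$. If bounded functions are dense in $L$, then $\|(|f|-k)_+\|_L\to0$ for all $f\in L$, and $\E^L_0=\E^L$.

Finally, suppose $L\not\subset L^\infty$. Since $\|f\|_L\ge f^*(s)\|\one_{(0,s)}\|_L$, we have $\|\one_{(0,s)}\|_L\to0$ as $s\to0$. So bounded convergence almost everywhere implies convergence in $L$. Given $u\in\E^\infty$, choose smooth $f_j\searrow u$ and put $u_j=P(f_j,\phi+\sup_Xf_j)\in\mathcal H_\phi$. As $\phi$ is a model potential, $u\le u_j\le f_j$, and $u_j-u$ is uniformly bounded. By \eqref{D1}, $d_L(u,u_j)\le\|u_j-u\|_{L,u}\to0$.
\end{proof}

\begin{remark}\label{agree}
Let $u_0=P(f,\phi+\sup_Xf)\in\mathcal H_\phi$ and $u_1\in\E^\infty$. The measure $\MA(u_0)$ is carried by $\{u_0=f\}$ \cite[Theorem 3.8]{ddl1}. By Di Nezza--Trapani \cite{dt}, every $\theta$-psh $\psi\le f$ satisfies $\one_{\{\psi=f\}}\theta_\psi^n=\one_{\{\psi=f\}}\theta_f^n$. Applying this to $u_0$ and to $P(u_0,u_1-a)$, we get
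$$m(u_0,u_1-a)=\one_{\{P(u_0,u_1-a)=u_0\}}\MA(u_0)=\one_{\{\dot u_0\ge a\}}\MA(u_0).$$
Thus $\mu_{u_0,u_1}$ is the law of $\dot u_0$, and $d_L(u_0,u_1)=\|\dot u_0\|_{L,u_0}$. On $\mathcal H$ this is the distance formula of \cite{c,d2}. By \eqref{D1}, $d_p$ is continuous along decreasing sequences in $\E^p$. So in the K\"ahler case it agrees with the metrics of \cite{d1,d2}, up to the normalization of the volume.
\end{remark}

\section{The Modulus of Convexity}

The next corollary completes the proof of Theorem \ref{A}.

\begin{corollary}\label{cat}
For $v,u_0,u_1\in\E^2$ and $s\in[0,1]$,
$$d_2(v,u_s)^2\le(1-s)\,d_2(v,u_0)^2+s\,d_2(v,u_1)^2-s(1-s)\,d_2(u_0,u_1)^2 .$$
So $(\E^2,d_2)$ is CAT(0). If $L$ is strictly convex, then weak geodesics are the only geodesics of $(\E^L,d_L)$.
\end{corollary}
\begin{proof}
The inequality follows from \eqref{model} and the identity
$$(1-s)(\xi+s\eta)^2+s(\xi-(1-s)\eta)^2=\xi^2+s(1-s)\eta^2 .$$
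Next, suppose that $d_L(v,u_0)=s\,d_L(u_0,u_1)$ and $d_L(v,u_1)=(1-s)\,d_L(u_0,u_1)$. By \eqref{model}, the functions $s\eta+\xi$ and $(1-s)\eta-\xi$ have norms at most $s\|\eta\|_L$ and $(1-s)\|\eta\|_L$. Their sum is $\eta$, so strict convexity forces $\xi=0$. This means that $v=u_s$.
\end{proof}

\begin{theorem}\label{modulus}
For every $L$ and $0\le\varepsilon<2$ we have $\delta_{\E^L}(\varepsilon)=\delta_L(\varepsilon)$.
\end{theorem}
\begin{proof}
To see that $\delta_{\E^L}\ge\delta_L$, apply \eqref{model} with $s=1/2$ and use $(\xi\pm\eta/2)/r$ as competitors for $\delta_L$.

For the converse we magnify $\E^L$ at $\phi$. For $h\in C(X)$ put $u^h=P(\phi+h)$, so that $|u^h-\phi|\le\sup|h|$. By \eqref{conc} and (P2), for $\kappa>0$,
$$\kappa\int h\,\MA(u^{\kappa h})\le E(u^{\kappa h})\le\kappa\int h\,\MA(\phi).$$
By (P3), $E(u^{\kappa h})=\kappa\int h\,\MA(\phi)+o(\kappa)$ as $\kappa\to0$.

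Let $h,k\in C(X)$, $u_0=u^{\kappa h}$ and $u_1=u^{\kappa k}$. Since $P(u_0,u_1-\kappa a)=u^{\kappa\min(h,k-a)}$, we get
$$\kappa^{-1}\rho(u_0,u_1-\kappa a)\to\int\big(a-(k-h)\big)_+\,\MA(\phi).$$
Also $u_{1/2}\le(u_0+u_1)/2\le u^{\kappa(h+k)/2}$. The energies of the outer two terms differ by $o(\kappa)$, so their $d_1$-distance is $o(\kappa)$. Consequently, after dilation by $1/\kappa$, the measures
\begin{equation}\label{four}
\mu_{\phi,u_0},\qquad\mu_{\phi,u_1},\qquad\mu_{u_0,u_1},\qquad\mu_{\phi,u_{1/2}}
\end{equation}
converge weakly to the laws of $h$, $k$, $k-h$ and $(h+k)/2$ under $\MA(\phi)$. The first two dilated measures are supported in $[-\sup|h|,\sup|h|]$ and $[-\sup|k|,\sup|k|]$.

Now let $\varepsilon<\varepsilon'<2$, and let $f,g\in L$ satisfy $\|f\|_L,\|g\|_L\le1$ and $\|f-g\|_L\ge\varepsilon'$. We show that
\begin{equation}\label{goal}
\delta_{\E^L}(\varepsilon)\le1-\tfrac12\|f+g\|_L .
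\end{equation}
Multiplying by $\one_{\{|f|+|g|\le N\}}$ and using the Fatou property, we may assume that $f,g$ are bounded and $\|f-g\|_L>\varepsilon$. Since $\MA(\phi)$ has no atoms, we may regard $f,g$ as functions on $(X,\MA(\phi))$.

Choose continuous $h_j\to f$ and $k_j\to g$ in $L^1(\MA(\phi))$, with $|h_j|\le\|f\|_{L^\infty}$ and $|k_j|\le\|g\|_{L^\infty}$. Use the construction above with $h_j$, $k_j$ and $\kappa_j\to0$ fast enough. Then the dilated measures \eqref{four} converge to the laws of $f$, $g$, $g-f$ and $(f+g)/2$. By (N3), $d_L(\phi,u_i)\le(1+o(1))\kappa_j$ for $i=0,1$. By (N2),
$$\liminf_j\kappa_j^{-1}d_L(u_0,u_1)>\varepsilon,\qquad\liminf_j\kappa_j^{-1}d_L(\phi,u_{1/2})\ge\tfrac12\|f+g\|_L .$$
This proves \eqref{goal}, so $\delta_{\E^L}(\varepsilon)\le\delta_L(\varepsilon')$. The modulus of convexity of a Banach space is continuous on $[0,2)$ \cite[Chapter 5]{gk}, and we conclude by letting $\varepsilon'\to\varepsilon$.
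\end{proof}

\end{document}
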